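# When do overlapping recovery sets help? The Singleton bound for quantum locally recoverable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golowich and Guruswami proved two Singleton-like bounds for quantum codes of locality $r$: a general one, and a stronger one for disjoint recovery sets. They raised the question of whether overlapping recovery sets can give better codes. We show that the answer depends on the rate. For every $r\ge4$, the disjoint bound holds for all sufficiently long codes of rate at least $0.23$, and explicit codes attain it. This determines the optimal rate–distance tradeoff in that range. At low rates and large $r$, overlapping recovery sets strictly beat disjoint ones. The supremum of relative distances achievable at positive rate is $\frac12-\frac{1+o(1)}{4r}$, against $\frac12-\frac1{2r}$ for disjoint recovery sets.

## 1. Introduction

An $[[n,k,d]]_q$ code is a subspace of $(\mathbb C^q)^{\otimes n}$ of dimension $q^k>1$ that corrects the erasure of any $d-1$ of its $n$ sites. We assume neither purity nor a stabilizer structure.

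Following [1], the code has **locality $r$** if each site $i$ lies in a *recovery set* $J_i$ with $|J_i|\le r$, such that a channel acting only on $J_i$ corrects the erasure of $i$. Thus $r$ counts the erased site.

Let $R_r(\delta)$ be the supremum of $\liminf k/n$ over sequences of such codes with $n\to\infty$ and $\liminf d/n\ge\delta$, over arbitrary alphabets. It is $0$ if there is no such sequence. Put
$$
B(n,e)=(r-2)\Big\lceil\frac nr\Big\rceil-2\Big(e-\Big\lceil\frac e{r-1}\Big\rceil\Big),
\qquad
D_r(\delta)=\frac{r-2}r-\frac{2(r-2)}{r-1}\,\delta .
$$

### Previous results

Classically, Tamo–Barg codes [8] have disjoint recovery sets and meet the general bound of Gopalan, Huang, Simitci and Yekhanin [7]. So overlap does not improve the classical large-alphabet tradeoff.

For quantum codes, with $e=d-1$, Golowich and Guruswami [1, Theorem 35] proved
$$
k\le n'-\lfloor n'/r\rfloor,\qquad\text{where } n'=n-2e-\lfloor (n-e)/r\rfloor. \tag{1}
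$$
When the recovery sets partition the sites into blocks of size $r$, they proved [1, Theorem 36]
$$
k\le B(n,e). \tag{2}
$$
For fixed $r$ these bounds differ by $\Theta(n)$. Golowich and Guruswami observed that this separation raises the possibility that codes benefit from recovery sets that do not form a partition. Their random codes come within $O(1/r)$ of (1) in relative distance, and their explicit codes within $O(1/\sqrt r)$.

Guruswami, Kshirsagar and Trivedi [3] extended (2) to several local erasures. Ma and Shi [4] extended (1), and for one erasure their general bound is again (1). They also showed that linear stabilizer codes with $r=3$ decompose into disjoint blocks. Stronger bounds hold for pure codes [4], but impure codes can violate pure-code bounds [6].

Optimal codes are known for special parameters, such as $d=O(r)$ [5]. The optimal impure families of Li, Li, Luo and Ling [2] that are designed for one local erasure have $r=3$, or $r=4$ and $d=6$. To our knowledge, no positive value of $R_r(\delta)$ with $r\ge4$ and $\delta>0$ was known.

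### New results

**Theorem 1 (the exact optimum at rate at least 0.23).** Let $r\ge4$.

(a) Every $[[n,k,d]]_q$ code of locality $r$ with $n\ge10^6r^4$ and $k\ge0.23n$ satisfies $k\le B(n,d-1)$, whatever its recovery sets.

(b) Suppose $r\mid n$ and $B(n,d-1)\ge1$, and let $q_0\ge\max\{r,n/r+1\}$ be a prime power. There is an explicit CSS code $[[n,B(n,d-1),d]]_q$ with $q=q_0^{r-2}$ and disjoint recovery sets of size $r$.

In particular, $R_r(\delta)=D_r(\delta)$ whenever $D_r(\delta)\ge0.23$.

**Theorem 2 (a bound at all rates).** Let $r\ge4$ and $R=R_r(\delta)>0$. Then either $R\le D_r(\delta)$, or
$$
(r-1)(1-R-2\delta)\ge\big(\sqrt{R+\delta}+\sqrt{R/2}\big)^2. \tag{3}
$$

The asymptotic form of (1) is (3) with the smaller right side $\delta+\frac{2r-1}{r-1}R$. It also lies strictly above $D_r$ at positive rates. Hence Theorem 2 improves (1) at every positive rate.

**Theorem 3 (overlap helps at low rate).** There are absolute constants $C_0,\varepsilon_0>0$ with the following property. If $\delta\le\frac12$ and $\varepsilon:=\sqrt{1-2\delta}+r^{-1/3}\le\varepsilon_0$, then
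$$
R_r(\delta)\ge1-2\delta-\frac{\frac12+C_0\,\varepsilon\log(1/\varepsilon)}r .
$$
When the right side is positive, it is achieved by CSS codes whose sites have dimension $2^{O(r^2)}$, independent of $n$.

**Corollary 4.**

(a) There is an absolute $c_0>0$ such that, for all large $r$ and all $\frac12-c_0\le\delta\le\frac12-\frac1{2r}$,
$$R_r(\delta)\ge D_r(\delta)+0.4/r.$$

(b) As $r\to\infty$,
$$\sup\{\delta:R_r(\delta)>0\}=\tfrac12-\tfrac1{4r}-O(r^{-4/3}\log r).$$
With disjoint recovery sets the supremum is $\frac12-\frac1{2r}$.

For comparison, fix $\Delta=1-2\delta>0$, let $r\to\infty$, and write $R_r(\delta)=\Delta-c/r$. Up to $o(1)$ terms, the bounds on $c$ are as follows.

| Range | Previous lower bound | This paper |
|---|---|---|
| $\Delta\ge(\sqrt2-1)/2\approx0.207$ | $c\ge(1+3\Delta)/2$ | $c=1+\Delta$ |
| small $\Delta$ | $c\ge(1+3\Delta)/2$ | $\frac12+\sqrt\Delta\le c\le\frac12+O(\sqrt\Delta\log\frac1\Delta)$ |

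We do not determine $R_r(\delta)$ exactly at low rates. The codes of Theorem 3 are not explicit and require large $r$.

### Methods and credit

In both constructions, as in [2], low-weight words inside each block are kept as stabilizers, and distance is computed in the quotient by them. We apply this reduction to arbitrary systems of local checks, so that the problem becomes one of bounding the dimension of the quotient that an erasure reaches.

For Theorem 1(b) we use the polynomial blocks of [2]. We replace their separate outer codes, one for each coefficient, by a single nested pair of linearized Reed–Solomon codes, following the classical construction of [11]. For Theorem 3 we make the blocks overlap along an expander and add random global checks, as in [1].

The upper bounds build on greedy selection of recovery sets [1, 7] and on the entropic proof of the Singleton bound [9]. The new step is to distribute overlapping recovery sets between the two halves of that proof.

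Throughout, $\rho=r-1$ and $z_+=\max\{z,0\}$.

## 2. An entropy inequality

Maximally entangle the code with a reference system. Let $h(A)$ be the base-$q$ entropy of a set $A$ of sites, and write $h(A\mid A')=h(A\cup A')-h(A')$.

A correctable set $E$ is uncorrelated with the reference. Since the global state is pure,
$$
h([n]\setminus E)=k+h(E). \tag{4}
$$

Let $O$ consist of the reference and the sites outside $J_i$. Local recovery and data processing give $I(O:J_i)\le I(O:J_i\setminus i)$. By purity this reads
$$2h(J_i)\le h(J_i)+h(J_i\setminus i)-h(i).$$
Strong subadditivity then gives
$$
h(i\mid A)\le-h(i)\qquad\text{whenever } J_i\setminus\{i\}\subseteq A\subseteq[n]\setminus\{i\}. \tag{5}
$$

Choose *pivots* $i_1,\dots,i_M$ greedily until their recovery sets cover $[n]$. At step $j$, take $i_j$ of **largest entropy** among the uncovered sites. Let $P_j\ni i_j$ be the set of sites newly covered by $J_{i_j}$. Then:

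- the sets $P_j$ partition $[n]$, so $M\ge n/r$;
- $J_{i_j}$ contains no later pivot;
- $h(v)\le h(i_j)$ for all $v\in P_j$.

Given $m\le M$, define
$$
V=[n]\setminus\{i_1,\dots,i_m\},\qquad A_j=J_{i_j}\cap V\ \ (j\le m),\qquad U(S)=\bigcup_{j\in S}A_j .
$$
Note that $|A_j|\le\rho$.

**Lemma 5.** Let $S\cup S'=[m]$, with $|P_j|\ge2$ for all $j\in S\cap S'$. If $E\subseteq V\setminus U(S)$ and $E'\subseteq V\setminus U(S')$ are disjoint correctable sets, then
$$k\le n-|E|-|E'|-|S|-|S'|.$$
In particular, $k\le n-2e-|S|-|S'|$ if $0\le e\le d-1$ and
$$
|U(S)|,\ |U(S')|\le|V|-e,\qquad |U(S)\cap U(S')|\le|V|-2e. \tag{6}
$$

*Proof.* Put $C=[n]\setminus(E\cup E')$. Adding (4) for $E$ and $E'$ gives
$$2k=h(C\mid E')+h(C\mid E).$$
Expand $h(C\mid E')$ by the chain rule, adding first the sites of $C\cap V$ and then $i_1,\dots,i_m$ in order. For $j\in S$, all of $J_{i_j}\setminus\{i_j\}$ is present when $i_j$ is added. So $i_j$ contributes at most $-h(i_j)$, by (5). Any other site $v$ contributes at most $h(v)$.

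Expand $h(C\mid E)$ in the same way using $S'$. For a pivot whose index lies in only one of $S,S'$, the two bounds cancel. Hence
$$
k\le\sum_{v\in C\cap V}h(v)-\sum_{j\in S\cap S'}h(i_j).
$$
For each $j\in S\cap S'$ choose $v_j\in P_j\setminus\{i_j\}$. These sites are distinct, lie in $C\cap V$, and satisfy $h(v_j)\le h(i_j)$. All sites have entropy at most $1$, so $k\le|C\cap V|-|S\cap S'|$. This is the first claim.

Under (6), the sets $V\setminus U(S)$ and $V\setminus U(S')$ each have at least $e$ elements, and their union has at least $2e$. They therefore contain disjoint $e$-sets $E$ and $E'$. ∎

**Remark 6.** Disjoint recovery sets of *unequal* sizes also force $k\le nD_r(e/n)+O(r)$, where $e=d-1$.

To see this, take $m=M$. Fill $E$, and then $E'$, with whole sets $A_j$ for as long as they fit within size $e$. Put the indices used for $E$ in $S'$, and those used for $E'$ in $S$. Put each unused index in $S$, and also in $S'$ if $|P_j|\ge2$. Lemma 5 gives $k\le\sum_{j\text{ unused}}(|P_j|-2)_+$.

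Since $k>0$, some index is unused, so $|E|,|E'|>e-r$. The used blocks then contain at least $2(e-r)r/\rho$ sites. Hence $k\le(1-2/r)\big(n-2(e-r)r/\rho\big)$.

## 3. The upper bounds

Appending fewer than $r$ sites in a fixed pure state preserves $k$, $d$, the locality and $B(n,e)$. So we assume $n=rN$ in this section. Put $\eta=2r\sqrt n$.

### 3.1 Splitting the recovery sets

**Lemma 7.** Let $m=N+x\le\min\{M,2N\}$ and $I=\rho m-x_+$. If $f\ge(I+|V|)/4+\eta$, there is a partition $[m]=S\sqcup S'$ with
$$
|U(S)|,\ |U(S')|\le f,\qquad |U(S)\cap U(S')|\le2\big(\sqrt I-\sqrt f\big)_+^2+3\eta .
$$

*Proof.* **Step 1: clustering.** Start with each index in its own cluster. While two clusters each have fewer than $r$ indices and cover a common point of $V$, merge them. At the end, every cluster has at most $2r-2$ indices. Call a cluster *large* if it has at least $r$ indices. The other clusters cover pairwise disjoint sets.

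By induction on merges, a cluster of $s$ indices covers at most $(\rho-1)s+1$ points. This is at most $2r^2$, and for a large cluster it is at most $s\rho^2/r$.

Let $t_v$ be the number of clusters covering $v\in V$, and put $\tau=\sum_vt_v$. If $\lambda$ indices lie in large clusters, then
$$
\tau\le\rho m-\lambda\rho/r,\qquad \tau\le|V|+\lambda\rho^2/r .
$$
Add $\rho$ times the first inequality to the second, and use $|V|=\rho m-rx$. This gives $\tau\le\rho m-x$. Also $\tau\le\rho m$, so $\tau\le I\le2n$.

**Step 2: random assignment.** Independently put each cluster in $S'$ with probability $p\le\frac12$, and in $S$ with probability $z=1-p$. Then
$$
\mathbb E|U(S')|\le\mathbb E|U(S)|=\mu(p):=\sum_{v:\,t_v\ge1}(1-p^{t_v}).
$$
Moving one cluster changes each of $|U(S)|$, $|U(S')|$ and $|U(S)\cap U(S')|$ by at most the number of points it covers. By the Efron–Stein inequality, each of the three has variance at most $\frac14\cdot2r^2\tau\le r^2n$. By Chebyshev's inequality, each exceeds its mean by more than $\eta$ with probability at most $\frac14$. So in some outcome none does.

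**Step 3: the choice of $p$.** Since $1-2^{-t}\le(t+1)/4$ for integers $t\ge0$,
$$\mu(\tfrac12)\le(I+|V|)/4\le f-\eta.$$
Take the least $p\ge0$ with $\mu(p)\le f-\eta$. The outcome from Step 2 then has $|U(S)|,|U(S')|\le f$. If $p=0$, then $S'$ is empty and we are done. Otherwise $\mu(p)=f-\eta$.

For every integer $t\ge1$,
$$
1-p^t-z^t\le2p\Big(t-\frac{1-p^t}z\Big).
$$
Indeed, both sides vanish at $t=1$. From $t$ to $t+1$, the left side grows by $p^tz+z^tp\le2pz$, and the right side by $2p(1-p^t)\ge2pz$. Summing over $v$ gives
$$
\mathbb E|U(S)\cap U(S')|\le2(1-z)(I-f/z)+2\eta .
$$
If $I\le f$, the first term is at most $0$. In all cases it equals $2(I+f-zI-f/z)$, which is at most $2(\sqrt I-\sqrt f)^2$ by AM–GM. ∎

### 3.2 The case of few pivots

For $0\le e\le d-1$, put $a=\lceil e/\rho\rceil$ and $x_0=N-2a$. Then
$$
B(n,e)=n-2e-(N+x_0). \tag{7}
$$
Suppose $m=N+x$ with $0\le x\le x_0$, and set $f=|V|-\rho a\le|V|-e$. We have
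$$|V|=\rho N-x,\qquad I=\rho N+(r-2)x,\qquad f=\rho(N+x_0)/2-x.$$
Consequently
$$
f-\frac{I+|V|}4=\frac{\rho(x_0-x)}2+\frac{(r-3)x}4. \tag{8}
$$
If $r\ge4$, $n\ge10^6r^4$ and $x>N/(4r)$, then
$$
\frac{(r-3)x}4\ge\frac n{64r}\ge\eta+\rho. \tag{9}
$$

**Lemma 8.** Let $r\ge4$ and $n\ge10^6r^4$. If $M\le N+x_0$, then $k\le B(n,e)$.

*Proof.* Take $m=M=N+x$. Then $0\le x\le x_0$, and the sets $A_j$ cover $V$. We first find a partition $[M]=S\sqcup S'$ with $|U(S)|,|U(S')|\le f$ and
$$
\Big\lfloor\frac{f-|U(S)|}\rho\Big\rfloor+\Big\lfloor\frac{f-|U(S')|}\rho\Big\rfloor\ge x_0-x. \tag{10}
$$

Suppose $x>N/(4r)$. By (8) and (9), Lemma 7 applies with $f-\rho(x_0-x)/2-\rho$ in place of $f$. This gives (10).

Suppose $x\le N/(4r)$. Call a point *private* if it lies in exactly one $A_j$. There are at least $2|V|-\rho M=\rho M-2rx$ private points. So at least $M-2rx\ge N/2\ge a$ of the sets $A_j$ consist of $\rho$ private points. Let $S'$ index $a$ of these sets, and let $S$ index all remaining sets. Then $|U(S)|=f$ and $f-|U(S')|=\rho x_0-x$, which gives (10).

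Now enlarge $S$. While $|U(S)|\le f-\rho$, choose $v\in V\setminus U(S)$ and let $P_j$ be the part containing it. Since $v\in A_j$, we have $j\notin S$. Since $v$ is not a pivot, $|P_j|\ge2$. Add $j$ to $S$; this increases $|U(S)|$ by at most $\rho$. Enlarge $S'$ in the same way.

By (10), we end with $|S|+|S'|\ge N+x_0$. Both unions have size at most $|V|-e$, and together they cover $V$, so (6) holds. Lemma 5 and (7) finish the proof. ∎

### 3.3 Proof of Theorem 1(a)

After padding, $k\ge0.23n-r$. Suppose $k>B(n,d-1)$, and let $e\ge0$ be least with $k>B(n,e)$.

We have $B(n,0)\ge n/2$, and $B$ drops by at most $2$ when $e$ increases by $1$. Hence $B(n,e)\ge\min\{n/2,k-2\}$, and
$$
\kappa:=(r-2)x_0=B(n,e)-2(\rho a-e)\ge0.23n-3r\ge0.229n .
$$

By Lemma 8, $M>N+x_0$. Take $x=x_0$, $m=N+x$ and $f=|V|-\rho a$. Then $N/(4r)<x\le N$, so Lemma 7 applies by (8) and (9). Since $|V|-2e\ge|V|-2\rho a=\kappa$, condition (6) will follow once the intersection bound in Lemma 7 is at most $\kappa$.

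Here $I=n-n/r+\kappa$, $\;2f=I-x$, and $x/I\le1/(2r-3)\le1/5$. Using $\sqrt{1-u}\ge1-0.53u$ on $[0,1/5]$,
$$
2(\sqrt I-\sqrt f)^2=3I-x-2\sqrt2\,I\sqrt{1-x/I}\le0.172I+\frac x2\le0.172I+\frac\kappa r .
$$
Therefore
$$
\begin{aligned}
\kappa-2(\sqrt I-\sqrt f)^2
&\ge(0.828-1/r)\kappa-0.172(1-1/r)n\\
&\ge(0.0176-0.057/r)\,n\\
&\ge0.003n\ \ge\ 3\eta .
\end{aligned}
$$
So (6) holds. Lemma 5 and (7) give $k\le n-2e-m=B(n,e)$, a contradiction. ∎

### 3.4 Proof of Theorem 2

Suppose both alternatives fail. Choose $R'$ with $\max\{0,D_r(\delta)\}<R'<R$ for which (3) still fails, and put $\gamma=1-2\delta-R'$. The quantum Singleton bound gives $\gamma>0$. The failure of (3) gives
$$
\rho\gamma<\big(\sqrt{R'+\delta}+\sqrt{R'/2}\big)^2\le3R'+2\delta. \tag{11}
$$

Take a sequence of codes with $\liminf k/n>R'$, and integers $e\le d-1$ with $e/n\to\delta$. For large $n$ we have $k>B(n,e)$, so Lemma 8 gives
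$$M>N+x_0=(1-2\delta-D_r(\delta)+o(1))n>\gamma n.$$
We may therefore take $m=\lfloor\gamma n\rfloor\le\min\{M,2N\}$ and $f=|V|-e$. Then
$$I\le\rho\gamma n,\qquad |V|=(R'+2\delta+o(1))n,\qquad f=(R'+\delta+o(1))n.$$

By (11), $4f-I-|V|=\Omega(n)$, so Lemma 7 applies. Also by (11),
$$2\big(\sqrt{\rho\gamma}-\sqrt{R'+\delta}\big)_+^2<R'.$$
Since $|V|-2e=(R'+o(1))n$, condition (6) holds for large $n$. Lemma 5 gives $k\le n-2e-m=(R'+o(1))n$, a contradiction. ∎

## 4. The quotient construction and optimal codes

### 4.1 Adding global checks in the quotient

Let $W_X,W_Z$ be orthogonal subspaces of $\mathbb F_Q^{\,\Omega}$, the checks of a CSS code on a coordinate set $\Omega$. A site may hold several coordinates. The logical spaces
$$L_X=W_Z^\perp/W_X,\qquad L_Z=W_X^\perp/W_Z$$
are dual to each other. Let $\ell$ be their dimension. For a set $E$ of sites, let $L_X(E)$ and $L_Z(E)$ consist of the classes that have a representative supported on $E$.

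We use two standard facts about CSS codes.

- The set $E$ is correctable exactly when $L_X(E)=L_Z(E)=0$.
- An erased coordinate can be recovered within $J$ if some $X$-check and some $Z$-check supported in $J$ are nonzero on it. One measures these checks and applies a Pauli correction. The same recovery works for every subcode.

Let $T_X\subseteq L_X$ and $T_Z\subseteq L_Z$ be orthogonal subspaces of dimension $g$. Adding their preimages to the checks gives a CSS subcode with $\ell-2g$ logical qudits of dimension $Q$. This subcode corrects $E$ if
$$
L_X(E)\cap T_Z^\perp=0\quad\text{and}\quad L_Z(E)\cap T_X^\perp=0. \tag{12}
$$
Indeed, (12) says that every undetected error on $E$ is one of the original stabilizers.

**Lemma 9.** Suppose there are $n$ sites, and $\dim L_X(E),\dim L_Z(E)\le g$ for every set $E$ of $e$ sites. Let $b$ be an integer with $Q^b\ge2^{n+2}$ and $\ell>2g+2b$. Then some CSS subcode with $\ell-2g-2b$ logical qudits corrects any $e$ erased sites.

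*Proof.* Choose a uniformly random basis of $L_X$. Let $T_X$ be spanned by its first $g+b$ vectors, and $T_Z$ by the last $g+b$ vectors of the dual basis. These subspaces are orthogonal, and each is uniformly distributed.

A fixed nonzero vector lies in $T_Z^\perp$, or in $T_X^\perp$, with probability at most $Q^{-g-b}$. So (12) fails for some $E$ with probability at most $2\cdot2^nQ^{-b}<1$. ∎

### 4.2 Proof of Theorem 1(b)

Put $N=n/r$, $s=r-2$, $q=q_0^s$ and $e=d-1$. We use the following property of linearized Reed–Solomon codes ([10, Theorem 4]; see [11, Section II]).

> For $N\le q_0-1$ there are explicit nested linear codes $C_0\subset C_1\subset\dots\subset C_{Ns}=\mathbb F_q^{Ns}$ with $\dim C_j=j$, such that $C_jA$ is MDS for every $A=\operatorname{diag}(A_1,\dots,A_N)$ with $A_i\in\mathrm{GL}_s(\mathbb F_{q_0})$.

The duals $C_j^\perp$ have the same property, because $(C_jA)^\perp=C_j^\perp A^{-\mathsf T}$ and duals of MDS codes are MDS.

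Choose distinct $y_1,\dots,y_r\in\mathbb F_{q_0}$, and put $w_i=\prod_{j\ne i}(y_i-y_j)^{-1}$. On each of $N$ disjoint blocks of $r$ sites, impose the $X$-check $(1,\dots,1)$ and the $Z$-check $(w_1,\dots,w_r)$. These checks are orthogonal and have full support in the block, so the code has locality $r$.

As in [2], the logical $X$-space of a block is the space of polynomials of degree at most $r-2$, modulo constants. Identify it with $\mathbb F_q^s$ through the coefficients, and use the dual basis on the $Z$-side. Both identifications are defined over $\mathbb F_{q_0}$, and $\ell=Ns$.

Suppose $t\ge1$ sites of a block are erased. On either side, they support a logical subspace defined over $\mathbb F_{q_0}$, of dimension at most
$$\min\{t-1,r-2\}=t-\lceil t/\rho\rceil.$$
Thus, for $|E|=e$, each of $L_X(E)$ and $L_Z(E)$ is a direct sum of such block subspaces, of total dimension at most $g:=e-\lceil e/\rho\rceil$. For each of the two, some matrix $A$ as above maps it into a coordinate subspace on at most $g$ coordinates.

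Take $T_X=C_g$ and $T_Z=C_{\ell-g}^\perp$. They are orthogonal because $\ell-2g=B(n,e)>0$. For every $A$, both $T_X^\perp A$ and $T_Z^\perp A$ are MDS codes of distance $g+1$. Hence (12) holds for every $E$ of size $e$, and the subcode has $k=\ell-2g=B(n,e)$. ∎

## 5. Beating disjoint recovery sets

The worst erasures for disjoint blocks are those that leave many blocks intact, because the checks of intact blocks are wasted. We make the blocks share *hub* sites, so that leaving many checks intact forces many hubs to survive. Each hub also carries one extra coordinate. The surviving extra coordinates compensate for the wasted checks, and this halves the worst-case loss.

### 5.1 Parameters and an expander

Put $\Delta=1-2\delta$, so that $\Delta\le\varepsilon^2$ and $\varepsilon^3r\ge1$. Set
$$
G=\lceil1/\varepsilon\rceil,\qquad t=\lceil4\ln(12/\varepsilon)\rceil,\qquad u=\lceil\varepsilon^2r\rceil,\qquad H=2uG .
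$$
Let $\nu$ be the largest even integer not exceeding $r-tH$. For $\varepsilon_0$ small enough,
$$
t<1/\varepsilon\le u,\qquad 2\varepsilon r\le H\le8\varepsilon r,\qquad \nu=(1-O(t\varepsilon))r\ge r/2. \tag{13}
$$
All implied constants in this section are absolute.

**Lemma 10.** For all large $N$ there is a bipartite graph between $N$ *blocks* and $GN$ *groups* such that:

- each group has between $1$ and $t$ neighbours;
- each block has at most $tG$ neighbours;
- every set of $\sigma N$ blocks has at least $(\min\{2\sigma,1\}-\varepsilon)GN$ neighbours.

*Proof.* Take independent uniform permutations $\pi_{i,l}$ of $[N]$, for $i\in[G]$ and $l\in[t]$. Join group $(i,j)$ to the blocks $\pi_{i,l}(j)$ for $l\in[t]$. The degree conditions always hold.

Suppose a set $S$ of $\sigma N$ blocks violates the third condition. Then it has no edge to some set $Y$ of $yGN$ groups, where $y>\varepsilon+(1-2\sigma)_+$. Put $y'=1+\varepsilon-y$ and $w=\min\{y,y'\}$. Then
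$$2\sigma\ge y',\qquad \varepsilon\le w\le1,\qquad yy'\ge w/2.$$

For fixed $S$ and $Y$, the probability of having no edge between them is at most
$$(1-\sigma)^{t|Y|}\le\exp(-twGN/4)\le(\varepsilon/12)^{wGN}.$$
Since $\min\{y,1-y\}\le w$ and $wG\ge1$, the number of pairs $(S,Y)$ with a given $|Y|$ is at most
$$2^N(3/w)^{wGN}\le(6/\varepsilon)^{wGN}.$$
The total failure probability is therefore at most $(GN+1)2^{-N}$, which is below $1$ for large $N$. ∎

### 5.2 The local checks

Give each block $\nu$ *ordinary* sites and each group $2u$ *hub* sites. There are $HN$ hubs, and $n=(\nu+H)N$.

For a block $\beta$, let $J(\beta)$ consist of its ordinary sites and all hubs of its neighbouring groups. Then $|J(\beta)|\le\nu+tH\le r$.

Work over $\mathbb F_Q$ with $Q=2^r$. Split each group into $u$ pairs of hubs, labelled by distinct nonzero elements $\alpha\in\mathbb F_Q$. Number the neighbours of each group $0,1,2,\dots$. Define $\chi_\beta\in\mathbb F_Q^n$ as follows:

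- it equals $1$ on the ordinary sites of $\beta$;
- in a group where $\beta$ is neighbour number $j$, it equals $\alpha^j$ on both hubs of the pair labelled $\alpha$;
- it equals $0$ elsewhere.

The support of $\chi_\beta$ is exactly $J(\beta)$. Let $W_1$ be the span of the $\chi_\beta$. It is self-orthogonal, because the characteristic is $2$, $\nu$ is even, and hub entries come in equal pairs.

Let $W_2\subseteq\mathbb F_Q^{HN}$ be spanned by the indicator vectors of the groups. It is also self-orthogonal, and it has dimension $GN$.

Each site holds $2H+1$ qudits of dimension $Q$, one in each *layer*.

- In each of the first $2H$ layers, impose $W_1$ as both $X$-checks and $Z$-checks.
- In the last layer, impose $W_2$ as both kinds of check on the hubs. Fix the qudits of the ordinary sites to $|0\rangle$ and omit them from the coordinate set.

The site dimension is $q=Q^{2H+1}=2^{O(r^2)}$.

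This code has locality $r$. An ordinary site of $\beta$ is recovered within $J(\beta)$. A hub is recovered within $J(\beta)$ for any block $\beta$ adjacent to its group. This includes its last layer, because $J(\beta)$ contains the whole group.

### 5.3 Proof of Theorem 3

Consider one layer, with coordinate set $\Omega$ and checks $W_X=W_Z=W$. Write $L=L_X=L_Z$. For $E\subseteq\Omega$, let $W^E$ be the subspace of $W$ that vanishes on $E$.

The vectors of $W^\perp$ supported on $E$ form a space of dimension $|E|-\dim W+\dim W^E$. Since $\dim L=|\Omega|-2\dim W$,
$$
\dim L-2\dim L(E)\ge|\Omega|-2|E|-2\dim W^E. \tag{14}
$$

Now erase any set $E$ of $e=\lceil\delta n\rceil$ sites. Let $S$ be the set of blocks that have a nonzero coefficient in some combination $\sum_\beta c_\beta\chi_\beta$ vanishing on $E$. Write $|S|=\sigma N$. Then $\dim W_1^E\le\sigma N$.

No ordinary site of a block in $S$ is erased. So $\sigma\nu N\le n-e$, and (13) gives
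$$2\sigma\le(1+\Delta)(1+H/\nu)=1+O(\varepsilon).$$
By Lemma 10, $S$ therefore has at least $(2\sigma-O(\varepsilon))GN$ neighbouring groups.

Consider one of these groups. Some combination vanishing on $E$ has a nonzero coefficient on one of the group's neighbours. On the pairs of the group, that combination is the evaluation of a nonzero polynomial in $\alpha$ of degree less than $t$. It is thus nonzero on at least $2(u-t)$ hubs, and none of these is erased.

Since $t/u\le t\varepsilon$, the total number $Z$ of unerased hubs satisfies
$$
Z\ge(2\sigma-O(t\varepsilon))HN. \tag{15}
$$

Sum (14) over all layers, writing $\ell$ and $L(E)$ now for the whole code. Using (15) and $2G=H/u\le\varepsilon H$,
$$
\begin{aligned}
\ell-2\dim L(E)&\ge2H(n-2e-2\sigma N)+(2Z-HN-2GN)\\
&\ge2H\Big(n-2e-\big(\tfrac12+O(t\varepsilon)\big)N\Big).
\end{aligned}
$$
The terms in $\sigma$ have cancelled, so this bound is uniform in $E$.

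Apply Lemma 9 with $g=\max_E\dim L(E)$ and $b=\lceil(n+2)/r\rceil$. Provided the lower bound below is positive, we obtain a subcode of locality $r$ that corrects any $e$ erased sites and has rate
$$
\frac kn=\frac{\ell-2g-2b}{(2H+1)n}\ge\Delta-\frac\Delta{2H}-\frac{\frac12+O(t\varepsilon)}\nu-\frac1{rH}-o(1)
$$
as $N\to\infty$. By (13), both $\Delta/(2H)$ and $1/(rH)$ are $O(\varepsilon/r)$, and $1/\nu=(1+O(t\varepsilon))/r$. Since $t=O(\log(1/\varepsilon))$, Theorem 3 follows. ∎

### 5.4 Proof of Corollary 4

(a) For $\delta\le\frac12-\frac1{2r}$,
$$D_r(\delta)=\Delta-\frac2r+\frac{2\delta}{r-1}\le\Delta-\frac1r.$$
For small $c_0$ and large $r$, Theorem 3 gives $R_r(\delta)\ge\Delta-0.6/r$.

(b) Take $\Delta=(\frac12+C_1r^{-1/3}\log r)/r$ with $C_1$ a large constant. For large $r$ we have $\varepsilon\le2r^{-1/3}$, and Theorem 3 gives positive rate. Conversely, (1) shows that positive rate forces
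$$\delta\le\frac{r-1}{2r-1}<\frac12-\frac1{4r}.$$
For disjoint recovery sets, Remark 6 and Theorem 1(b) show that the optimal rate is $D_r(\delta)_+$. This is positive exactly when $\delta<\frac12-\frac1{2r}$. ∎

## References

1. L. Golowich and V. Guruswami, *Quantum locally recoverable codes*, arXiv:2311.08653.
2. Y. Li, S. Li, G. Luo and S. Ling, *Optimal impure $(r,\delta)$-quantum locally recoverable codes with explicit minimum localities*, arXiv:2611.25859.
3. V. Guruswami, R. Kshirsagar and P. Trivedi, *Quantum hierarchical locally recoverable codes*, arXiv:2606.06736.
4. S. Ma and F. Shi, *$(r,\delta)$-Quantum locally recoverable codes: bounds, constructions, and structure at minimal locality*, arXiv:2610.40273.
5. G. Luo, B. Chen, M. F. Ezerman and S. Ling, *Bounds and constructions of quantum locally recoverable codes from quantum CSS codes*, arXiv:2312.11115.
6. C. Galindo, F. Hernando, H. Martín-Cruz and R. Matsumoto, *Impure codes exceeding the pure bounds for quantum local recovery*, arXiv:2604.03569.
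7. P. Gopalan, C. Huang, H. Simitci and S. Yekhanin, *On the locality of codeword symbols*, IEEE Trans. Inf. Theory 58 (2012).
8. I. Tamo and A. Barg, *A family of optimal locally recoverable codes*, IEEE Trans. Inf. Theory 60 (2014).
9. M. Grassl, F. Huber and A. Winter, *Entropic proofs of Singleton bounds for quantum error-correcting codes*, IEEE Trans. Inf. Theory 68 (2022).
10. U. Martínez-Peñas, *Skew and linearized Reed–Solomon codes and maximum sum rank distance codes over any division ring*, J. Algebra 504 (2018).
11. U. Martínez-Peñas and F. R. Kschischang, *Universal and dynamic locally repairable codes with maximal recoverability via sum-rank codes*, arXiv:1809.11158.
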